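\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof: }}{~$\Box$\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\pr}{\operatorname{pr}}
\def\dg{^\circ}

\begin{document}

\title{Polyhedral Meshing by Cylindrical Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case size of meshes without large angles, in every
fixed dimension $d\ge3$, when the angle bound may depend on the complexity
of the input but not on its shape. The size is
(1)~$\Theta(n^{2^{d-1}-1})$ for a convex polytope with $n$ facets,
(2)~$\Theta(n^{2^{d-1}})$ for refining a convex subdivision with $n$
faces, and (3)~$\Theta(n^{2^d-1})$ for an arrangement of $n$ hyperplanes.
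In three dimensions the exponents are $3$, $4$, and $7$. The lower bounds
hold for every angle bound below $\pi$, and for hexahedra as well as
tetrahedra. The upper bounds use simplices with angles at most
$\pi-n^{-O(1)}$. We also show that a single $d$-simplex can require a
number of elements doubly exponential in $d$.
\end{abstract}

\section{Introduction}

We ask how many elements a mesh must have if it is to avoid angles near
$180\dg$. Large angles spoil the gradients of interpolated functions,
while small angles alone do not~\cite{BabAzi,Jam,Kri}. An angle bound of
this kind also permits long thin elements, so one may hope for a mesh
whose size depends only on the number of features of the domain.

In the plane the answer is well understood. Bern, Mitchell, and
Ruppert~\cite{BMR} used circle packing to divide any $n$-vertex polygon
into $O(n)$ nonobtuse triangles. Bern and Eppstein~\cite{BE} obtained
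$O(n)$ quadrilaterals with angles at most $120\dg$, and for simple
polygons Bishop~\cite{BisQ} added a lower bound of $60\dg$ on new angles.
When the mesh must also follow segments inside the domain, an example of
Paterson (see~\cite{BDE}) forces $\Omega(n^2)$ elements. This bound was
nearly matched by Mitchell~\cite{Mit} and matched by Tan~\cite{Tan}, and
Bishop~\cite{BisN} matched it for every angle bound above $90\dg$.

Bern and Eppstein~\cite{BE} raised the problem of extending such
guarantees to tetrahedral and hexahedral meshes. Bern et al.~\cite{BCER}
gave nonobtuse triangulations of size $O(n^{\lceil d/2\rceil})$ for point
sets in $\R^d$, but these need not respect any boundary. Nonconvex
polyhedra can need $\Omega(n^2)$ convex pieces regardless of
quality~\cite{Cha}. Convex polyhedra, on the other hand, always have
linear-size triangulations, and Kopczy\'nski, Pak, and
Przytycki~\cite{KPP} asked whether they have linear-size acute ones. We
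know of no previous lower bound of this type that goes beyond the
quadratic ones in three dimensions.

We show that convex polyhedra can need $\Omega(n^3)$ elements under any
angle bound at all, and that the exponent roughly doubles with each further
dimension. The reason is that a good mesh of a flat domain must be as
complex as a {\em cylindrical decomposition}, the structure introduced by
Collins~\cite{Col} for quantifier elimination. That such decompositions
can be doubly exponential is well known~\cite{BroDav,DavHei,Wei}. What is
new here is that an angle bound forces this complexity on every mesh,
however its vertices are chosen. Paterson's example may be viewed as the
planar case.

After describing the decomposition in Section~\ref{sec:cyl}, we proceed in
four steps. First, in Section~\ref{sec:stable}, we replace the angle bound
by a weaker requirement, the existence of a stable interpolation operator.
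Second, in Section~\ref{sec:flat}, we find exactly the smallest rank of
such an operator on any sufficiently flattened convex domain. Third, in
Section~\ref{sec:angles}, we derive worst-case lower bounds on mesh size,
and match them by triangulations with angles at most $\pi-n^{-O(1)}$. We
do not obtain matching upper bounds with an angle independent of $n$.
Finally, in Section~\ref{sec:simplex}, we let the dimension grow, and
prove a doubly exponential lower bound for meshing one simplex.

\section{Cylindrical Decomposition}
\label{sec:cyl}

Let $Q\subset\R^d$ be a full-dimensional convex polytope. A {\em
subdivision} $\Sigma$ of $Q$ is a finite set of convex polytopes, its {\em
faces}, that is closed under taking nonempty faces and whose relative
interiors partition $Q$. We call the faces of full dimension {\em cells}
and those of codimension one {\em walls}. The {\em carrier} of a point is
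the face having it in its relative interior. We identify $Q$ with the
subdivision formed by its own faces.

A {\em mesh} of $\Sigma$ is a subdivision of $Q$ in which each cell is a
simple polytope contained in a cell of $\Sigma$. Tetrahedra, convex
hexahedra, and prisms are all simple. Every face of $\Sigma$ is a union of
faces of the mesh. The {\em size} of a mesh is its number of faces; for
simplices or combinatorial cubes this is at most $3^d$ times the number of
cells. Except in Section~\ref{sec:simplex}, $d$ is fixed.

We begin with the chamber complex of a projection, familiar from the
theory of fiber polytopes~\cite{BilStu}. Let $\pr$ delete the last
coordinate, which we call {\em vertical}. A point of $Q$ is a {\em
breakpoint} if its carrier contains no vertical segment. For $y\in\pr Q$,
the part of $Q$ over $y$ consists of breakpoints $p_0,\dots,p_m$, listed
upwards, and open segments between them, each with a single carrier. If
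$G_i$ is the carrier of $p_i$, the {\em chamber} of $y$ is
$$\sigma(y)=\pr G_0\cap\dots\cap\pr G_m .$$

\begin{lemma}\label{chambers}
The chambers form a subdivision of $\pr Q$, and the projection of any face
of $\Sigma$ is a union of chambers. The breakpoints over a chamber form
the graphs of affine functions $h_0\le\dots\le h_m$, and the region between
two consecutive graphs lies in a face of $\Sigma$.
\end{lemma}

\begin{proof}
Fix $y$. Each $G_i$ is the graph of an affine function $h_i$. Let $F_i$
carry the open segment from $p_{i-1}$ to $p_i$. Height above the lower
boundary of $F_i$ is a nonnegative concave function on $F_i$. It vanishes
at $p_{i-1}$, and hence on all of $G_{i-1}$. In the same way $G_i$ lies on
the upper boundary of $F_i$, and $G_0$ and $G_m$ lie on the lower and upper
boundaries of $Q$.

It follows that, for any $y'\in\sigma(y)$, the parts of $F_1,\dots,F_m$
over $y'$ are consecutive segments, possibly degenerate, running from the
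bottom of $Q$ to the top. So the breakpoints over $y'$ are exactly the
points $(y',h_i(y'))$. Their carriers project to the smallest faces of the
polytopes $\pr G_i$ containing $y'$. Thus $\sigma(y')$ is the smallest
face of $\sigma(y)$ containing $y'$. This shows that faces of chambers are
chambers, and that each point lies in the relative interior of exactly one
chamber.

Finally, if $y\in\pr F$ for a face $F$, the lowest point of $F$ over $y$
is some $p_i$. Then $G_i\subset F$ and $\sigma(y)\subset\pr F$.
\end{proof}

Put $\Sigma_d=\Sigma$, and let $\Sigma_{k-1}$ consist of the chambers of
$\Sigma_k$. Write $\pr_k$ for projection to the first $k$ coordinates. We
call $p\in Q$ a {\em node} if $\pr_k p$ is a breakpoint of $\Sigma_k$ for
each $k=1,\dots,d$, and denote the number of nodes by $N(\Sigma)$. Let
$s_k$ be the largest number of breakpoints of $\Sigma_k$ on a vertical
line in $\R^k$.

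We connect the nodes by the usual staircase triangulation of a
prism~\cite{DRS}. List the vertices of a simplex in lexicographic order,
and call the differences of consecutive vertices its {\em steps}. A step
has {\em type} $i$ if its first nonzero coordinate is the $i$th.

\begin{lemma}\label{staircase}
$\Sigma$ has a mesh of at most $d!\,s_1\cdots s_d$ simplices, whose
vertices are the nodes, and in which each $d$-simplex has one step of each
type. If the nonvertical walls of every $\Sigma_k$ have slope at most
$\Lambda$, the length of a step of type $i$ is at most $(1+\Lambda)^d$
times its $i$th coordinate.
\end{lemma}

\begin{proof}
Starting from the point $\Sigma_0$, suppose we have triangulated
$\Sigma_{k-1}$. Let $\tau$ be a cell of this triangulation, with vertices
$v_1<\dots<v_k$, and let $h_0,\dots,h_m$ be the functions of
Lemma~\ref{chambers} over $\tau$. For $1\le i\le m$ and $0\le j\le k$, let
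$h_{ij}$ be the affine function equal to $h_{i-1}$ at $v_1,\dots,v_j$ and
to $h_i$ at the other vertices. As $j$ decreases, these functions rise
from $h_{i-1}$ to $h_i$, one vertex at a time. The region between $h_{ij}$
and $h_{i,j-1}$, if they differ, is the simplex with vertices
$$v_1^-<\dots<v_j^-<v_j^+<\dots<v_k^+,$$
where $v^-$ and $v^+$ are the lifts of $v$ by $h_{i-1}$ and $h_i$. We
obtain at most $ks_k$ simplices over $\tau$, each inside a cell of
$\Sigma_k$.

On a face $\tau'$ of $\tau$, the distinct restrictions of the $h_{ij}$
arise by the same rule from the distinct restrictions of the $h_i$. These
are determined by the breakpoints over $\tau'$, independently of $\tau$.
So the simplices meet face to face. Each has one new step of type $k$. Its
other steps are the steps of $\tau$ lifted into nonvertical walls, which
preserves their types and lengthens them by a factor of at most
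$1+\Lambda$.
\end{proof}

It remains to estimate the $s_k$. Parts (i) and (ii) below are the usual
counts for a cylindrical decomposition. Part (iii) shows that for a single
polytope the exponents can be halved.

\begin{lemma}\label{count}
Suppose the walls of $\Sigma_j$ lie in $M$ hyperplanes.
\begin{enumerate}
\item[(i)] For $j\ge2$, the walls of $\Sigma_{j-1}$ lie in hyperplanes
spanned by projections of $(j-2)$-dimensional faces of $\Sigma_j$. There
are at most $M^2$ such hyperplanes.
\item[(ii)] For $k\le j$ we have $s_k=O(M^{2^{j-k}})$.
\item[(iii)] If $\Sigma$ is a single polytope $Q$ with $n$ facets, then
$s_d=2$, and $s_k=O(n^{2^{d-1-k}})$ for $k<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
A facet of a full-dimensional chamber $\bigcap\pr G_i$ lies in a facet of
some $\pr G_i$, which is the projection of a $(j-2)$-dimensional face. Such
a face spans the intersection of two of the $M$ hyperplanes. This
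proves~(i).

For the other parts fix $y\in\R^{k-1}$, and let $(y,b)$ be a breakpoint of
$\Sigma_k$. We claim that, for each $j\ge k$ and with $D=2^{j-k}$, the
number $b$ is the first coordinate of a vertex of a polyhedron of the form
$$X=\{u\in\R^D : \phi_i(u)\in F_i \hbox{ for } 1\le i\le r\}.$$
Here $r\le D$, each $F_i$ is a face of $\Sigma_j$, and each $\phi_i(u)$
consists of $y$ followed by a list of coordinates of $u$. Notice that there
are only $O(1)$ choices for the maps $\phi_i$.

For $j=k$, take $F_1$ to be the carrier of $(y,b)$, so that $X=\{b\}$. To
pass from $j$ to $j+1$, write each $F_i$ as an intersection of projections
of faces of $\Sigma_{j+1}$. Then $X$ is defined by conditions
$\phi_i(u)\in\pr G$. A vertex in $\R^D$ is determined by $D$ tight linear
constraints, so it remains a vertex if we keep at most $D$ suitably chosen
conditions. For each of these introduce a new variable $z$, and replace the
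condition by $(\phi_i(u),z)\in G$. We may repeat conditions so that there
are exactly $D$ new variables. The points over our vertex form a nonempty
bounded face of the resulting polyhedron in $\R^{2D}$. Any vertex of that
face proves the claim for $j+1$.

In (ii), each $F_i$ is defined by equations and inequalities taken from
the $M$ hyperplanes. A vertex of $X$ is therefore the unique solution of
$D$ out of $O(M)$ linear equations, leaving $O(M^D)$ possibilities for $b$.

In (iii) take $j=d$. Now $X$ is a face of
$Y=\{u : \phi_i(u)\in Q \hbox{ for all } i\}$. Since $X$ has a vertex,
every variable occurs in some $\phi_i$, so $Y$ is bounded. There are
$O(1)$ choices of $Y$, each defined by $O(n)$ inequalities in $\R^D$. By
the upper bound theorem~\cite{McM}, each has $O(n^{\lfloor D/2\rfloor})$
vertices.
\end{proof}

\section{Stable Interpolation}
\label{sec:stable}

By the {\em angles} of a polytope we mean the dihedral angles between
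adjacent facets of $F$, measured within $F$, as $F$ ranges over the faces
of dimension at least two. In three dimensions these are the dihedral
angles and the face angles. For simplices, bounding them away from $\pi$ is
the standard maximum angle condition~\cite{KKV,Kri}. If a simplex has no
obtuse dihedral angle then neither do its faces (see~\cite{BKKS}), so acute
and nonobtuse triangulations have all angles at most $\pi/2$.

We will use angle bounds only through their effect on interpolation. An
{\em interpolation scheme} for $\Sigma$ is a linear map $I$ from the
Lipschitz functions on $Q$ to themselves, such that $I$ fixes constants,
and $If$ vanishes on a face of $\Sigma$ whenever $f$ does. Its {\em rank}
is the dimension of its range. It is {\em $K$-stable} if
$\Lip(If)\le K\Lip(f)$ for all $f$, where $\Lip$ denotes the Lipschitz
constant. Piecewise linear interpolation on a simplicial mesh is a scheme,
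with rank equal to the number of vertices. Conforming Lagrange elements of
higher degree, and trilinear hexahedra, also give schemes.

The following lemma is essentially known~\cite{Jam,KKV}.

\begin{lemma}\label{jamet}
Suppose each cell of a simplicial mesh has $d$ edges whose unit direction
vectors have determinant at least $\kappa>0$ in absolute value. Then
piecewise linear interpolation is $(d/\kappa)$-stable, and all angles are
at most $\pi-\kappa/d$.
\end{lemma}

\begin{proof}
In a given cell, the derivative of $If$ along each of the $d$ directions is
at most $\Lip(f)$ in absolute value. By Cramer's rule the dual basis
vectors have length at most $1/\kappa$, so $|\nabla If|\le(d/\kappa)\Lip(f)$.
Stability follows because $Q$ is convex.

Next let facets $G$ and $G'$ of a face $F$ meet in $R$ at an obtuse angle
$\theta$, and let $v$ be the vertex of $F$ outside $G$. Projecting along
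$R$ shows that
$$\dist(v,G)\ge\dist(v,\aff R)=\dist(v,\aff G)/\sin\theta .$$
So the interpolant of $\dist(\cdot,G)$ has slope at least $1/\sin\theta$ on
$F$. Hence $\pi-\theta\ge\sin\theta\ge\kappa/d$.
\end{proof}

We need a converse that applies to hexahedra too. The ordinary
barycentric subdivision of a thin cell can have large angles, but we show
that subdivision at the classical Steiner curvature
centroids~\cite{Sch} does not.

\begin{lemma}\label{steiner}
For $0<\delta\le\pi/2$ there is a constant $K=K(d,\delta)$ with the
following property. If $\Sigma$ has a mesh of size $S$ with all angles at
most $\pi-\delta$, it has a $K$-stable scheme of rank $S$.
\end{lemma}

\begin{proof}
Let $F$ be a $k$-dimensional face of the mesh, $G$ a facet of $F$, and
$\nu$ the outer unit normal of $G$ within $F$. Let $v$ be a vertex of $G$,
which we take as the origin for the moment. Since $F$ is simple, exactly
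one edge of $F$ leaves $G$ at $v$; let $e$ be its direction. Write $C(G)$
for the cone generated by $G$. We first show that
\begin{equation}\label{cone}
\dist(e,C(G))\le(\sin\delta)^{1-k}\,|e\cdot\nu| .
\end{equation}
This is clear if the orthogonal projection of $e$ to $\aff G$ lies in
$C(G)$, as it does when $k=1$. Otherwise the projection lies strictly
beyond some facet $R$ of $G$ containing $v$. The other facet $G'$ of $F$
through $R$ contains our edge, again by simplicity. So the angle $\theta$
between $G$ and $G'$ is obtuse, and
$\dist(e,\aff R)=|e\cdot\nu|/\sin\theta\le|e\cdot\nu|/\sin\delta$.
Induction applied to $G'$ and $R$ gives~(\ref{cone}), as
$C(R)\subset C(G)$.

Put $T=(\sin\delta)^{-d}$, and regard vectors as linear functions. By
checking each edge at $v$, and using (\ref{cone}) for $e$, we obtain:
\begin{quote}
$(*)$ If $u$ is parallel to $G$ and is maximized over $G$ at $v$, and if
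$t\ge T|u|$, then $u+t\nu$ is maximized over $F$ at $v$.
\end{quote}
Let $h$ be the greatest distance of a point of $F$ from $\aff G$. For a
unit vector $u$ as in $(*)$ and any $x\in F$, we get $u\cdot(x-v)\le Th$.
Since $u$ is arbitrary, the projection of $x$ to $\aff G$ is within $Th$ of
$G$. So $F$ and $G$ are at Hausdorff distance at most $(T+1)h$.

Now let $g$ be a standard Gaussian vector in $\R^d$, and let $\gamma(v,F)$
be the probability that $g$ is maximized over $F$ at $v$. Write the
component of $g$ parallel to $F$ as $u+t\nu$. The event $t\ge T|u|$ is
independent of the direction of $u$, and has probability at least some
$c=c(d,\delta)>0$. By $(*)$ we have $\gamma(v,F)\ge c\,\gamma(v,G)$, and so
$\gamma(v,F)\ge c^d$ for every vertex $v$ of $F$. Define
$$z(F)=\sum_v\gamma(v,F)\,v={\rm E}\bigl[\,g\max_{x\in F}g\cdot x\,\bigr],$$
where the second equality is Gaussian integration by parts. The first
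formula shows that $z(F)$ is in the relative interior of $F$, at distance
at least $c^dh$ from $\aff G$. The second gives $|z(F)-z(G)|\le d(T+1)h$.

Subdivide the mesh barycentrically, using the $S$ points $z(F)$. A cell of
the result corresponds to a chain of faces $F_0\subset\dots\subset F_d$,
and has the edges $z(F_k)-z(F_{k-1})$. The first $k-1$ of these span the
directions parallel to $F_{k-1}$. The unit vector along the $k$th has
distance at least $\rho=c^d/(d(T+1))$ from that span. So
Lemma~\ref{jamet} applies with $\kappa=\rho^d$.
\end{proof}

\section{Flat Domains}
\label{sec:flat}

For $0<\epsilon\le1$, let $\Sigma^\epsilon$ be the image of $\Sigma$ under
the {\em flattening}
$$(x_1,x_2,\dots,x_d)\mapsto(x_1,\epsilon x_2,\dots,\epsilon^{d-1}x_d).$$
On a flattened domain, a stable scheme must take functions of the first $k$
coordinates to functions that depend very little on the others.
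Information about a face is therefore passed to everything above and below
it. We show that as a result no node can be spared.

\begin{theorem}\label{flat}
Let $\Sigma$ be any subdivision and let $K\ge2d$. For all sufficiently
small $\epsilon$, the minimum rank of a $K$-stable scheme for
$\Sigma^\epsilon$ is exactly $N(\Sigma)$.
\end{theorem}

\begin{proof}
Flatten the mesh of Lemma~\ref{staircase}. As $\epsilon\to0$, the direction
of a step of type $i$ tends to the $i$th coordinate axis. Eventually
Lemma~\ref{jamet} applies with $\kappa=1/2$, and gives a $K$-stable scheme
of rank $N(\Sigma)$.

Conversely, let $I$ be any $K$-stable scheme. We work in the unflattened
coordinates, where $I$ is a scheme for $\Sigma$ that is $K$-stable with
respect to the norm
$|x|_\epsilon=|(x_1,\epsilon x_2,\dots,\epsilon^{d-1}x_d)|$.
Throughout this proof, implied constants depend only on $\Sigma$. A {\em
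$k$-function} is a function on $\R^k$ whose ordinary Lipschitz constant is
$O(1)$; we also view it as a function on $\R^{k+1},\dots,\R^d$ by ignoring
the later coordinates.

Let $1\le k<d$. A $k$-function $f$ has Lipschitz constant
$O(\epsilon^{1-k})$ in the norm $|\cdot|_\epsilon$. Points $p,q\in Q$ with
the same first $k$ coordinates satisfy $|p-q|_\epsilon=O(\epsilon^k)$.
Stability therefore gives
\begin{equation}\label{slide}
|If(p)-If(q)|=O(K\epsilon)\qquad\hbox{whenever }\pr_kp=\pr_kq .
\end{equation}

We first claim that, {\em if a $k$-function $f$ vanishes on a face $F$ of
$\Sigma_k$, then $|If(p)|=O(K\epsilon)$ for all $p\in Q$ with
$\pr_kp\in F$.} For $k=d$ this holds by the definition of a scheme. For
$1\le k<d$ we use downward induction. Write
$F=\pr G_1\cap\dots\cap\pr G_r$ with $G_i\in\Sigma_{k+1}$, and put
$$\rho_i=\dist(\cdot,\pr G_i),\qquad\rho=\rho_1+\dots+\rho_r,\qquad
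f_i=f\rho_i/\rho,$$
with $f_i=0$ on $F$. By Hoffman's bound~\cite{Hof}, the distance to a
nonempty intersection of given polyhedra is at most a constant times the
sum of the distances to them. Hence $|f|=O(\rho)$, and almost everywhere
outside $F$,
$$|\nabla f_i|\le|\nabla f|+(1+r)|f|/\rho=O(1).$$
As $f_i$ is also continuous, it is a $k$-function. Viewed as a
$(k+1)$-function, it vanishes on $G_i$. Since $\pr_kp\in\pr G_i$, there is
a point $q_i\in Q$ with $\pr_kq_i=\pr_kp$ and $\pr_{k+1}q_i\in G_i$. By
induction $|If_i(q_i)|=O(K\epsilon)$, and by~(\ref{slide}) the same holds
at $p$. The claim follows from $f=\sum f_i$.

We next claim that {\em $|If(p)-f(p)|=O(K\epsilon)$ for every node $p$ and
every $k$-function $f$.} This time we use upward induction. For $k=0$ the
function is constant and is fixed by $I$. For $k\ge1$, the carrier $G$ of
$\pr_kp$ in $\Sigma_k$ lies in the graph of an affine function $h$. Let
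$$g(x_1,\dots,x_{k-1})=f\bigl(x_1,\dots,x_{k-1},h(x_1,\dots,x_{k-1})\bigr).$$
Then $g$ is a $(k-1)$-function, $f-g$ vanishes on $G$, and
$$If(p)-f(p)=I(f-g)(p)+\bigl(Ig(p)-g(p)\bigr).$$
The first claim bounds the first term, and induction bounds the second.

Finally, let $p_1,\dots,p_N$ be the nodes, and fix Lipschitz functions
$\psi_i$ equal to one at $p_i$ and zero at the other nodes. The matrix with
entries $I\psi_i(p_j)$ is within $O(K\epsilon)$ of the identity, so for
small $\epsilon$ it is nonsingular. Thus $I$ has rank at least $N$.
\end{proof}

The flattening needed is not extreme. Suppose $\Sigma$ is described by $n$
hyperplanes with integer coefficients of magnitude $n^{O(1)}$. By
Lemma~\ref{count}(i), each $\Sigma_k$ is described by polynomially many
hyperplanes with polynomially bounded integer coefficients. Cramer's rule
then bounds all slopes, Hoffman constants, and inverse distances between
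nodes by $n^{O(1)}$. So $1/\epsilon=Kn^{O(1)}$ suffices.

Also, each simplex of the optimal flattened mesh is the image of a simplex
with perpendicular steps, under a linear map tending to the identity. Its
angles are therefore at most $90\dg+o(1)$ as $\epsilon\to0$.

\section{No Large Angles}
\label{sec:angles}

We now turn to worst-case bounds, for the following three classes of input.
$$\begin{array}{llcc}
&\hbox{input }\Sigma&\hbox{exponent }e&d=3\\ \hline
\hbox{(a)}&\hbox{a convex polytope with at most $n$ facets}&2^{d-1}-1&3\\
\hbox{(b)}&\hbox{a subdivision with at most $n$ faces}&2^{d-1}&4\\
\hbox{(c)}&\hbox{a subdivision with walls in at most $n$ hyperplanes}&2^d-1&7
\end{array}$$
Class (b) is the problem of removing large angles from an existing mesh by
refinement. For $d=2$, the first two exponents reduce to the known linear
and quadratic bounds.

The bad convex polyhedron is easy to picture. It is a thin lens with $n$
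parallel creases on top, and $n$ creases in another direction underneath.
Seen from above, the creases cross at $n^2$ points. When the lens is also
narrow, each crossing forces a cut across its width, and each cut meets
every crease. The general construction iterates this squaring.

\begin{theorem}\label{lower}
For each $d\ge3$ there is a constant $c>0$, depending only on $d$, with the
following property. For every $n\ge1/c$ and every $\delta>0$, each of the
three classes contains an input all of whose meshes with angles at most
$\pi-\delta$ have size at least $cn^e$. Likewise, for every $K$, each class
contains an input all of whose $K$-stable schemes have rank at least
$cn^e$.
\end{theorem}

\begin{proof}
Flattening preserves the classes. So by Lemma~\ref{steiner} and
Theorem~\ref{flat}, it suffices to build inputs of complexity $O(n)$ with at
least $n^e$ nodes.

Call a subset of $\R^k$ {\em marked} if it is a union of faces of
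$\Sigma_k$. Intersections of marked sets are marked, and by
Lemma~\ref{chambers} so are projections. If a marked set lies in a
nonvertical hyperplane, all of its points are breakpoints.

Let $m\ge2$. To each word $w$ of $k-1$ signs, where $1\le k\le m$, we
attach a linear form on $\R^k$ by the rules
$$\ell_\emptyset=x_1,\qquad\ell_{w+}=x_{k+1}+\ell_w,\qquad
\ell_{w-}=x_{k+1}-\ell_w .$$
The words form a binary tree. Number its leaves $j=0,\dots,2^{m-1}-1$, and
give the $j$th leaf $w$ the set of values
$$A_w=\{c_w+in^j : i=0,\dots,n-1\}.$$
The shifts $c_w$ will be chosen below, and will be equal for sibling
leaves. For the other words put
$$A_w=\{(a-b)/2 : a\in A_{w+},\ b\in A_{w-}\}.$$
The shifts cancel from these sets. Up to a common factor, their members are
the sums $\sum\pm i_jn^j$ over the leaves below $w$, with fixed signs.
Different digits $i_j$ give different sums. So $|A_w|=n^{2^{m-k}}$ when $w$
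has length $k-1$.

Starting from the point $B_0$, choose boxes $B_k=B_{k-1}\times[-D_k,D_k]$
in turn. We take $D_k$ so large that, for each word $w$ of length $k-1$ and
each $a\in A_w$, the section
$$H(w,a)=\{x\in B_k : \ell_w(x)=a\}$$
is a graph over all of $B_{k-1}$ and misses the top and bottom of $B_k$.
Just before choosing $D_m$, we choose the shifts so far apart that leaves
with different parents have disjoint sections.

Suppose $\Sigma$ is a subdivision for which the sections of all leaves are
marked. The set $H(w+,a)\cap H(w-,b)$ projects onto $H(w,(a-b)/2)$, so the
sections of all words are marked. Fix one word $w_k$ of each length $k-1$.
For any choice of $a_k\in A_{w_k}$, the triangular system
$\ell_{w_k}(x)=a_k$, $1\le k\le m$, has a unique solution. This solution is
a node of $\Sigma_m$, and so
$$N(\Sigma_m)\ge\prod_{k=1}^mn^{2^{m-k}}=n^{2^m-1}.$$

For class (c), take $m=d$ and cut $B_d$ along the $O(n)$ sections of the
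leaves.

For class (a), take $m=d-1$. Let $g_+(x)$ be the sum of $|\ell_w(x)-a|$
over all leaves $w$ ending in $+$ and all $a\in A_w$, and define $g_-$ in
the same way from the other leaves. Choose $L$ greater than $n+g_\pm$
throughout $B_m$, and let
$$Q=\{(x,t) : x\in B_m,\ g_-(x)-L\le t\le L-g_+(x)\}.$$
This is a convex polytope. The sections contributing to $g_+$ are pairwise
disjoint, so they cut $B_m$ into $O(n)$ pieces of constant complexity. The
same holds for $g_-$, so $Q$ has $O(n)$ faces in all. Each section of a
leaf is the projection of a face of $Q$, and hence is marked. Every node of
$\Sigma_{d-1}$ lies under a node of $Q$, which gives
$N(Q)\ge n^{2^{d-1}-1}$.

For class (b), cut this polytope by the hyperplanes $t=1,\dots,n$. These
miss its top and bottom, so there are still $O(n)$ faces. Every node of
$\Sigma_{d-1}$ now lies under at least $n$ nodes.
\end{proof}

In particular, there are convex polyhedra with $O(n)$ vertices for which
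any acute or nonobtuse triangulation has $\Omega(n^3)$ tetrahedra. This
answers the question of Kopczy\'nski et al.~\cite{KPP} in the negative. It
also rules out a linear-size hexahedral version of the $120\dg$ theorem of
Bern and Eppstein~\cite{BE}, even for convex domains and with any other
angle below $180\dg$.

The constant $c$ does not depend on $\delta$, so letting the angle bound
approach $\pi$ as $n$ grows cannot lower these exponents. We next show that
a polynomial rate of approach is enough to attain them. The choice of a
direction transverse to all walls is a standard device in Lipschitz
geometry (see~\cite{Val}).

\begin{theorem}\label{upper}
Every input in each of the three classes has a simplicial mesh of size
$O(n^e)$, in which all angles are at most $\pi-n^{-O(1)}$, and on which
piecewise linear interpolation is $n^{O(1)}$-stable. The implied constants
depend only on $d$.
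\end{theorem}

\begin{proof}
We choose orthogonal coordinate axes in the order $x_d,x_{d-1},\dots,x_1$.
When we come to $x_k$, the subdivision $\Sigma_k$ is already determined,
inside the orthogonal complement of the axes chosen so far. By
Lemma~\ref{count}(i) its walls lie in $M=n^{O(1)}$ hyperplanes. A random
direction makes an angle less than $\eta$ with a given hyperplane with
probability $O(\eta)$. So some direction makes an angle $\Omega(1/M)$ with
all of them, and we take it as the $x_k$-axis. In the end all walls of all
the $\Sigma_k$ have slope at most $\Lambda=n^{O(1)}$.

Form the mesh of Lemma~\ref{staircase}. The unit vectors along the steps of
a cell, sorted by type, form a triangular matrix with diagonal entries at
least $(1+\Lambda)^{-d}$. The bounds on angles and stability follow from
Lemma~\ref{jamet}.

The size is $O(s_1\cdots s_d)$. In class (a), Lemma~\ref{count}(iii) gives
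the exponent $1+2+\dots+2^{d-2}=2^{d-1}-1$. In class (c),
Lemma~\ref{count}(ii) with $j=d$ gives $2^d-1$. In class (b) we have
$s_d\le n$, and by Lemma~\ref{count}(i) the walls of $\Sigma_{d-1}$ lie in
at most $n$ hyperplanes. Then Lemma~\ref{count}(ii) with $j=d-1$ gives
$1+(2^{d-1}-1)$.
\end{proof}

A nonconvex polyhedron with $n$ facets can be meshed by cutting a bounding
box along its facet hyperplanes, applying Theorem~\ref{upper}, and
discarding the outside simplices. For such domains the exponent thus lies
between $2^{d-1}-1$ and $2^d-1$.

\section{Simplices}
\label{sec:simplex}

When the dimension is large, even the simplest polytope can be hard to
mesh. An {\em orthoscheme} is a simplex spanned by a path of mutually
perpendicular edges; it is always nonobtuse. Hadwiger conjectured that
every simplex can be dissected into finitely many orthoschemes, and
Lotz~\cite{Lot} has recently given a proof. The pieces of a dissection need
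not meet face to face. We show that if they must, their number can be
enormous. We use a repeated squaring of the kind found in lower bounds for
quantifier elimination~\cite{BroDav,DavHei,Wei}.

\begin{theorem}
Let $d\ge15$ and $r=\lfloor(d-1)/14\rfloor$. For every $\delta>0$ there is
a $d$-simplex, all of whose meshes with angles at most $\pi-\delta$ have
size at least $2^{2^r}$.
\end{theorem}

\begin{proof}
Let $m=2r+1$ and $N_j=2^{2^j}$. For $0\le j<r$, put $k=m-2j$ and consider
the hyperplanes
$$U_j:\ x_k=x_{k-1},\qquad V_j:\ x_{k-2}=x_k+N_jx_{k-1}$$
in $\R^m$. Each projects onto the hyperplane with the same equation in
$\R^k$.

Starting from these and from the hyperplanes $x_m=0$ and $x_m=1$, we can
obtain by intersections and projections all the hyperplanes $x_k=a$ of
$\R^k$, where $k=m-2j$, $0\le j\le r$, and $a=0,\dots,N_j-1$. For $j=0$
they are given. To pass from $j$ to $j+1$, intersect $x_k=a$ with $U_j$ and
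project, obtaining $x_{k-1}=a$. Intersect $x_k=b$ with $V_j$ and project,
obtaining $x_{k-2}=b+N_jx_{k-1}$. The intersection of these two projects to
$x_{k-2}=b+N_ja$, and $b+N_ja$ takes all $N_j^2=N_{j+1}$ required values.
For $j=r$ we have obtained $N_r$ points of $\R^1$.

Let $e_1,\dots,e_m$ be the coordinate vectors. Adjoin to them, for each
$j<r$, the three vectors
$$e_k+e_{k-1},\qquad e_k+e_{k-2},\qquad e_{k-1}+N_je_{k-2}.$$
Every starting hyperplane except $x_m=1$ has a basis among these $m+3r$
vectors. For $R>0$, let $P_R$ consist of the points $\pm Rv$ for all these
vectors $v$, and the points $e_m\pm Re_i$ for $i<m$. There are
$14r+2\le d+1$ points, and they affinely span $\R^m$. Repeat some so that
there are exactly $d+1$, and complete their matrix of homogeneous
coordinates to a nonsingular square matrix. This gives a $d$-simplex
$\Delta_R$ whose vertices project to $P_R$.

The convex hull of any subset of $P_R$ is the projection of a face of
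$\Delta_R$, so it is marked in the sense of the proof of
Theorem~\ref{lower}. Hence each starting hyperplane is the union of a family
of sets, increasing with $R$, whose $R$th member is marked for $\Delta_R$.
This property is preserved by intersection and projection. It therefore
holds for each of our $N_r$ points of $\R^1$. For large $R$ all these points
are marked, so they are breakpoints of $\Sigma_1$. Each lies under a node,
and so $N(\Delta_R)\ge N_r$. Now flatten $\Delta_R$, and apply
Lemma~\ref{steiner} and Theorem~\ref{flat}.
\end{proof}

A $d$-simplex has fewer than $2^{d+1}$ faces. Taking $\delta=\pi/2$, we
obtain a simplex for which any face-to-face triangulation by nonobtuse
simplices, and in particular by orthoschemes, has $2^{2^{\Omega(d)}}$ cells.

\section{Conclusions}

For polygons, avoiding large angles costs only a constant factor in mesh
size. We have seen that this fails in every higher dimension, already for
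convex domains, and that the worst-case cost is that of a cylindrical
decomposition. The lower bounds count the degrees of freedom of any stable
conforming interpolation scheme, so neither hexahedra nor high order
elements escape them.

We leave several problems unsolved. Can the exponents of
Theorem~\ref{upper} be attained with an angle bound independent of $n$, or
with nonobtuse simplices? Can they be attained by hexahedra? Where between
$3$ and $7$ is the exponent for nonconvex polyhedra in three dimensions?
How much can be saved by bounding only the dihedral angles, and leaving the
face angles free?

Our arguments rely on conformity and on domains that are thin at several
scales. In practice, they suggest that such domains may be better treated
by meshes with hanging vertices, or by methods that impose boundary
conditions weakly.

\end{document}
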